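\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\grank}{grank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Up}[1]{\operatorname{up}[#1]}
\newcommand{\Dn}[1]{\operatorname{dn}[#1]}
\newcommand{\kbb}{\Bbbk}
\newcommand{\N}{\mathbb N}
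\newcommand{\Z}{\mathbb Z}
\newcommand{\Sol}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\Vect}{\mathbf{Vec}}

\title[Limits and Generalized Ranks via Planar Duality]{Limits and Generalized Ranks in Three Parameters\\ via Planar Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized rank of a persistence module over an interval $Q\subseteq\N^d$ is the rank of the map from its limit over $Q$ to its colimit. Suppose that the module is the homology of a complex of free modules of rank at most $r$, and that $Q$ is finite with $n$ extrema. Dey and Lesnick compute the generalized rank in time $O(n\log n+r^\omega)$ for $d=2$ and $O((nr)^\omega)$ for $d=3$, and ask about the optimality of their bounds. For $d=3$, we give a deterministic algorithm, over any field, that runs in time $O(n\log n+mr^\omega)$. Here $m\le n$ is the largest number of values taken by one coordinate on the extrema. The time drops to $O(n\log n+r^\omega)$ for intervals satisfying a condition that is automatic in two parameters. The algorithm rests on a duality theorem, which converts the equations of the limit into a flow problem on a forest, subject to $O(r)$ further equations. We also show that three parameters is the threshold. For $d\ge4$, over a fixed field of prime order, the problem with $r$ a sufficiently large constant is equivalent to deciding the solvability of a general sparse linear system. Finally, we improve the bound for $d\geq 4$ from $O(n^4+n^{\omega+1}r^\omega)$ to $O((nr)^\omega)$.
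\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}
Fix a field $\kbb$, and let $H\colon\N^d\to\Vect$ be a functor valued in $\kbb$-vector spaces. For an interval $Q\subseteq\N^d$, there is a canonical map $\lim H|_Q\to\colim H|_Q$, whose rank is the \emph{generalized rank} of $H$ over $Q$ \cite{KM}. In applications, $H$ is given as the homology of a chain complex of free functors, of rank at most $r$, say. A finite interval $Q$ is given by its $n$ minima and maxima.

Dey and Lesnick \cite{DL} compute the limit by restricting $H$ to a smallest initial subposet of $Q$, writing down the structure maps there, and solving the resulting linear system. Their bounds on the cost of computing the generalized rank are
\begin{alignat*}{2}
&O(n\log n+r^\omega)&\quad&\text{for }d=2,\\
&O((nr)^\omega)&&\text{for }d=3,\\
&O(n^4+n^{\omega+1}r^\omega)&&\text{for }d>3,
\end{alignat*}
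where $\omega$ is an exponent of matrix multiplication \cite[Corollary 3.37]{DL}. The case $d=3$ was the motivation for their paper, and they leave open whether their bounds are optimal \cite[Section 9]{DL}.

We show that the dependence on $n$ is near-linear for $d=3$, and that the obstacle to near-linear time first appears at $d=4$. Our results, stated precisely in Section~\ref{Sec:Main}, are as follows.
\begin{enumerate}
\item We prove a duality theorem for limits over arbitrary intervals in $\N^3$ (Theorem~\ref{Thm:Duality}). The equations of the limit live on a planar graph, which may contain large grids. The theorem replaces them with flow equations on the dual graph, in which only one cycle survives, together with at most $r$ global equations.
\item Let $m\le n$ be the largest number of values taken by one coordinate on the extrema of $Q\subseteq \N^3$. We compute the generalized rank, and the dimensions of the limit and colimit, in time
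\[O(n\log n+mr^\omega);\]
see Theorem~\ref{Thm:Grank}. An interval in an $m\times m\times m$ grid can have $\Theta(m^2)$ extrema, and then the coefficient of $r^\omega$ falls from $m^{2\omega}$ to $m$. For \emph{saturated} intervals (Definition~\ref{Def:Saturated}), we attain the two-parameter bound $O(n\log n+r^\omega)$.
\item We identify barriers to the two existing approaches. If a three-parameter module is given only by its structure maps, then the problem is as hard as a dense linear system of order $mr$ (Theorem~\ref{Thm:Dense}). Moreover, any formula for the generalized rank in terms of ranks of matrices depending affinely on the input needs a matrix of order $\Omega(nr)$ (Theorem~\ref{Thm:Formula}).
\item For each fixed $d\geq4$, we compute limits and generalized ranks in time $O((nr)^\omega)$ (Theorem~\ref{Thm:All_d}). Over a field of prime order and for fixed $r\ge30$, we show that generalized rank computation is equivalent, up to polylogarithmic factors, to deciding the solvability of a linear system with $n$ non-zero coefficients (Theorem~\ref{Thm:Sparse}).
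\end{enumerate}
Thus, for modules of bounded presentation size, the problem has near-linear complexity when $d\le3$ and has the complexity of sparse linear algebra when $d\ge4$. We do not determine whether the factor $m$ in item (2) is necessary.

\subsection*{Motivation from Topological Data Analysis}
Generalized ranks refine the rank invariant of multiparameter persistent homology, and they serve as features for supervised learning on 2-parameter filtrations \cite{GRIL}. That application depends on a theorem of Dey, Kim, and M\'emoli \cite{DKM}, which reduces the computation to zigzag persistence along the boundary of the interval. The boundary of an interval in $\N^3$ is a surface, and the lack of a substitute for this path has been the main difficulty in going further; see the discussion in \cite{DX}. Our duality theorem supplies a one-dimensional substitute. Informally, it runs through the \emph{holes} of the interval.

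\subsection*{Related Work}
The closest work is \cite{DL}, whose input model and terminology we adopt. For filtrations of total size $t$ over general posets, Dey and Xin \cite{DX} compute the generalized rank in time $O(t^{\omega+2})$. Asashiba and Liu \cite{AL} express it through ranks of matrices, and Br\"ustle, Desrochers, and Leblanc \cite{BDL} study small subposets that determine it. Recent algorithms compute presentations of homology in two and three parameters \cite{DLM,DV}. Our algorithm does not need a presentation of $H$.

The triangulation we use is a form of the Scarf complex, whose relation to planar graphs is classical \cite{Schnyder,BPS,Miller}. We construct it by a sweep similar to that of \cite[Section 6.2]{DL}. Passing to a dual graph is a familiar device for homology with constant coefficients \cite{DE}. The point here is that it also works with coefficients in a free complex, at the price of only $r$ equations. Our two divide-and-conquer arguments adapt ideas from offline dynamic graph algorithms and sparsification \cite{Eppstein,EGIN}.

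The standard method for planar linear systems is nested dissection \cite{LRT,AY}, whose cost grows as $n^{\omega/2}$. Curticapean and Wang \cite{CW} show that planar perfect matching counting is as hard as computing dense determinants. Theorem~\ref{Thm:Dense} is a simpler statement of this kind, obtained from the systolic arrays of Kung and Leiserson \cite{KL}. Theorem~\ref{Thm:Sparse} is in the spirit of Edelsbrunner and Parsa's reduction from sparse matrix rank to Betti numbers \cite{EP}, and uses the point configuration of \cite[Example 5.16]{DL}.

\subsection*{Organization}
Section~\ref{Sec:Prelim} fixes notation, and Section~\ref{Sec:Main} states the results. We prove the duality theorem in Section~\ref{Sec:Duality} and turn it into an algorithm in Section~\ref{Sec:Algorithm}. Section~\ref{Sec:Grank} treats generalized ranks and the algorithm for general $d$. Section~\ref{Sec:Hardness} proves the hardness results, and Section~\ref{Sec:Future} lists open questions.

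\section{Preliminaries}\label{Sec:Prelim}
\subsection{Intervals and Limits}
We give $(\Z\cup\{\infty\})^d$ the product order, with join $\vee$ and meet $\wedge$. We write $p\ll q$ if $p_i<q_i$ for all $i$. The upset and downset in $\N^d$ generated by a set or point $S$ are denoted $\Up{S}$ and $\Dn{S}$. An \emph{interval} is a non-empty, connected, convex subposet of $\N^d$. Its set $M$ of minima is finite.

A \emph{$Q$-module} is a functor $G\colon Q\to\Vect$. For $Q$ an interval, a \emph{presection} of $G$ is a tuple $(h_u)_{u\in M}$ with $h_u\in G_u$, such that $h_u$ and $h_v$ have the same image in $G_{u\vee v}$ whenever $u\vee v\in Q$. By \cite[Proposition 2.11]{DL} and convexity, $\lim G$ is the space of presections, and the cone map at $o\in M$ is $(h_u)\mapsto h_o$. The composite $\lim G\to G_q\to\colim G$ does not depend on $q\in Q$, and $\grank(G)$ denotes its rank.

Let $I_Q$ be the set of $q\in Q$ such that $\{p\in Q\mid p<q\}$ is empty or disconnected. Restriction to the full subposet on $I_Q$ preserves limits \cite[Theorem 3.5 and Remark 3.6]{DL}.

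\subsection{Free Modules}
Let $X$ be a free $\N^d$-module with a finite basis $\B_X$, whose elements have grades $\gr(a)\in\N^d$. Write $\bar X$ for the vector space with basis $\B_X$. We say that $a$ is \emph{active} at $p$ if $\gr(a)\le p$, and we identify $X_p$ with the span in $\bar X$ of the elements active at $p$. This also defines $X_p$ for $p\in(\Z\cup\{\infty\})^d$. A morphism $f\colon X\to Y$ of free modules is a matrix $f\colon\bar X\to\bar Y$ such that $f_{ba}\neq0$ implies $\gr(b)\le\gr(a)$.

An \emph{$(\N^d,r)$-complex} is a chain complex $X\xrightarrow{f}Y\xrightarrow{g}Z$ of free modules of rank at most $r$, given by its matrices and grades. Its \emph{homology} is $\ker g/\im f$.

\subsection{Model of Computation}
Field operations and operations on coordinates have unit cost, and $d$ is constant. We fix any $\omega>2$ such that $r\times r$ matrices over $\kbb$ can be multiplied in time $O(r^\omega)$. The choice $\omega=3$ is allowed. Kernels, images, preimages, sums, and intersections in spaces of dimension $O(r)$ can then be computed in time $O(r^\omega)$ \cite{JPS}. The notation $\tilde O$ hides polylogarithmic factors. Algorithms are deterministic unless we say otherwise.

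\section{Main Definitions and Results}\label{Sec:Main}
\subsection{Duality for Limits in Three Parameters}
Let $Q\subseteq\N^3$ be an interval with set of minima $M$. We adjoin the points
\[a_1=(\infty,-1,-1),\qquad a_2=(-1,\infty,-1),\qquad a_3=(-1,-1,\infty)\]
to obtain an antichain $V=M\cup\{a_1,a_2,a_3\}$. For a simplex $\sigma$ with vertices in $V$, let $\gr(\sigma)$ be the join of its vertices.

\begin{proposition}\label{Prop:Triangulation}
Suppose that $|M|\le n$ and that each coordinate takes at most $m$ values on $M$. In time $O(n\log n)$, we can construct a triangulated disk $\Delta$, with vertex set $V$ and boundary $a_1a_2a_3$, such that:
\begin{itemize}
\item[(i)] For each $q\in(\Z\cup\{\infty\})^3$, the full subcomplex $\Delta_{\le q}$ on the vertices $v\le q$ is empty or contractible.
\item[(ii)] No vertex $v$ and simplex $\sigma$ satisfy $v\ll\gr(\sigma)$.
\item[(iii)] For each $o\in M$, there are simple paths $\pi$ from $a_2$ to $o$ and $\pi'$ from $a_1$ to $o$, which meet only at $o$. Each has at most $m$ edges, has all vertices but the first in $M$, and can be found in time $O(m)$. Vertices $v$ of $\pi$ satisfy $v_1\le o_1$ and $v_3\le o_3$. Vertices $v$ of $\pi'$ satisfy $v_2\le o_2$.
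\item[(iv)] The link of $a_i$ is a path along which the two coordinates other than the $i^{\mathrm{th}}$ are monotone.
\end{itemize}
\end{proposition}

Let $\Gamma$ be the graph on $M$ formed by the edges $e$ of $\Delta$ with $\gr(e)\in Q$. For a free module $X$, we abbreviate $X_{\gr(\sigma)}$ to $X_\sigma$ and put
\[C^j(X)=\bigoplus_{\dim\sigma=j}X_\sigma.\]
This is a subcomplex of the simplicial cochain complex $(C^\bullet(\Delta;\bar X),\delta)$. Its cochains vanish on $\partial\Delta$, because every grade there has a coordinate equal to $-1$. Morphisms of free modules act on cochains and commute with $\delta$. We write $\langle\cdot,\cdot\rangle$ for the evaluation of a cochain on a chain.

Fix $o\in M$. The paths $\pi,\pi'$ and the edge $a_1a_2$ bound a disk $D\subseteq\Delta$. Orient $\Delta$ so that $\partial D=\pi-\pi'\pm a_1a_2$. Let $P\colon\bar X\to\bar X$ be the coordinate projection onto the span of those $a\in\B_X$ with $\gr(a)_2>o_2$.

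\begin{definition}\label{Def:Dual_System}
For a morphism $f\colon X\to Y$ of free $\N^3$-modules, the \emph{dual solution space} is
\[\Sol=\{(c,x)\in C^1(Y)\oplus C^2(X)\ :\ c|_\Gamma=0,\quad \delta c=fx,\quad \langle x,\Delta\rangle=0\}.\]
\end{definition}

We think of $c$ as a flow on the dual graph of $\Delta$ that is forbidden to cross $\Gamma$, with a source $fx_t$ at each triangle $t$.

\begin{theorem}[Duality]\label{Thm:Duality}
Let $H=\coker f$. There is an exact sequence
\[0\to\bigoplus_{v\in M}\ker f_v\xrightarrow{\ \delta\ }\{\xi\in C^1(X): f\xi|_\Gamma=0\}\xrightarrow{(f,\delta)}\Sol\xrightarrow{\ \Psi\ }\lim H|_Q\to0.\]
Moreover, for $(c,x)\in\Sol$, the vector
\[\eta(c,x)=\langle c,\pi\rangle-fP\langle x,D\rangle\]
lies in $Y_o$ and represents the value of $\Psi(c,x)$ at $o$.
\end{theorem}

\begin{remark}\label{Rem:Homology}
The theorem also describes the limit of the homology of $X\to Y\xrightarrow{g}Z$. Indeed, let $(h_u)$ be a presection of $(\coker f)|_Q$. Since $Q$ is connected, the vector $g(h_u)\in\bar Z$ does not depend on $u$. Hence $(h_u)$ is a presection of $\ker g/\im f$ if and only if $g(h_o)=0$.
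\end{remark}

\subsection{Computing Limits and Generalized Ranks}
For a finite interval $Q\subseteq\N^d$, choose $\mathbf N\in\N^d$ above $Q$ and above all grades of the input complex. Write $p^*=\mathbf N-p$. Then $Q^*$ is again an interval.

\begin{definition}\label{Def:Saturated}
The \emph{grid size} of a finite interval $Q$ is the largest number of values taken by one coordinate on its extrema. We call $Q$ \emph{saturated} if $I_Q=I_{\Up{Q}}$ and $I_{Q^*}=I_{\Up{Q^*}}$.
\end{definition}

If $Q\subseteq\N^3$ has $n$ extrema and grid size $m$, then $m\le n\le2m^2$. Saturation can be tested in time $O(n\log n)$ by \cite[Theorem 3.16]{DL}.

\begin{example}
Every finite interval in $\N^2$ is saturated \cite[Example 3.4]{DL}. In $\N^3$, the slab $\{p\mid a\le p_1+p_2+p_3\le b\}$ with $a<b$ is saturated and has $\Theta(b^2)$ extrema.
\end{example}

\begin{theorem}\label{Thm:Limit}
Suppose we are given an $(\N^3,r)$-complex with homology $H$, the $n$ extrema of a finite interval $Q$ of grid size $m$, and a minimum $o$ of $Q$. We can compute $\dim\lim H|_Q$ and the image of the cone map $\lim H|_Q\to H_o$ in time
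\begin{itemize}
\item[(i)] $O(n\log n+mr^\omega)$ in general,
\item[(ii)] $O(n\log n+r^\omega)$ if $I_Q=I_{\Up{Q}}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Generalized Rank in Three Parameters]\label{Thm:Grank}
For $H$ and $Q$ as in Theorem~\ref{Thm:Limit}, we can compute $\grank(H|_Q)$, $\dim\lim H|_Q$, and $\dim\colim H|_Q$ in time
\begin{itemize}
\item[(i)] $O(n\log n+mr^\omega)$ in general,
\item[(ii)] $O(n\log n+r^\omega)$ if $Q$ is saturated.
\end{itemize}
\end{theorem}

When $Q$ is a point, the problem already includes computing the rank of an $r\times r$ matrix. So bound (ii) is, up to the logarithm, the cost of reading $Q$ plus the cost of one such rank computation.

In \cite{DL}, computing a limit means listing a basis of presections. Such a list can be longer than the time bounds above, so we give an output-sensitive bound for this task.

\begin{corollary}\label{Cor:Basis}
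For $H$ and $Q$ as in Theorem~\ref{Thm:Limit}, let $\lambda=\dim\lim H|_Q$. A randomized algorithm finds a basis of presections, with probability at least $1/2$, in time $\tilde O(nr^{\omega-1}(r+\lambda)+\lambda^\omega)$.
\end{corollary}

\subsection{Barriers to Earlier Approaches}
The algorithm of \cite{DL} begins by computing matrices for the structure maps of $H$, and makes no further use of the complex. The next result shows that this discards something essential.

\begin{theorem}\label{Thm:Dense}
For $m\ge3$, there is an interval $Q\subseteq\N^3$ with $O(m^2)$ elements and grid size $O(m)$ having the following property. From $A\in\kbb^{mr\times mr}$ and $b\in\kbb^{mr}$, we can construct in time $O(m^2r^2)$ all structure maps of a $Q$-module $G$, of pointwise dimension at most $2r+1$, such that $\grank(G)\ne0$ if and only if $Ax=b$ is solvable.
\end{theorem}

In particular, if the bound of Theorem~\ref{Thm:Grank}\,(i) held for modules given by structure maps, then the solvability of dense $m\times m$ systems could be decided in time $O(m^2\log m)$.

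In two parameters, the reduction to zigzag persistence \cite{DKM,DL} and thence to ordinary persistence \cite{DH} expresses the generalized rank through ranks of matrices of order $O(n+r)$, whose entries are affine in the entries of the input. No such reduction exists in three parameters.

\begin{theorem}\label{Thm:Formula}
Let $\kbb$ be algebraically closed and $n,r\geq 1$. There is an interval $Q\subseteq\N^3$ with $6n+1$ extrema, and there are free modules $X,Y$ of rank at most $7r$, with the following property. Let $\Lambda_1,\dots,\Lambda_s$ be matrices whose entries are affine functions of $f\in\hom(X,Y)$. If the ranks of the $\Lambda_i(f)$ determine $\grank((\coker f)|_Q)$, then some $\Lambda_i$ has at least $nr$ rows and at least $nr$ columns.
\end{theorem}

\subsection{Four or More Parameters}
\begin{theorem}\label{Thm:All_d}
Given an $(\N^d,r)$-complex with homology $H$ and the $n$ extrema of a finite interval $Q\subseteq\N^d$, we can compute a basis of presections of $H|_Q$, as well as $\grank(H|_Q)$, in time $O((nr)^\omega)$.
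\end{theorem}

\begin{theorem}\label{Thm:Sparse}
Fix a field $\kbb$ of prime order and $d\ge4$.
\begin{itemize}
\item[(i)] From a linear system with $n$ non-zero coefficients, we can construct in time $O(n)$ an $(\N^d,30)$-complex and a finite interval with $O(n)$ extrema, such that the generalized rank is $1$ if the system is solvable and $0$ otherwise.
\item[(ii)] For fixed $r$, computing the generalized rank of the homology of an $(\N^d,r)$-complex over a finite interval with $n$ extrema reduces, in time $\tilde O(n)$, to deciding the solvability of $O(1)$ linear systems with $\tilde O(n)$ non-zero coefficients.
\end{itemize}
\end{theorem}

The benchmark for sparse systems over finite fields is Wiedemann's randomized bound $\tilde O(n^2)$ \cite{Wiedemann}. By (i), an algorithm for $d=4$ running in time $n^{2-\epsilon}\varphi(r)$, for any $\epsilon>0$ and any function $\varphi$, would improve on it.

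\section{Proof of the Duality Theorem}\label{Sec:Duality}
\subsection{Constructing the Triangulation}
\begin{proof}[Proof of Proposition~\ref{Prop:Triangulation}]
Start from the edge $a_2a_1$. Insert the points of $M$ in order of non-decreasing third coordinate, and insert $a_3$ last. The \emph{projection} of $v$ is $(v_1,v_2)$. Just before a vertex $v$ is inserted, the \emph{staircase} is the sequence
\[a_2=s^0,s^1,\dots,s^k=a_1\]
of present vertices with minimal projections, ordered so that $s^j_1$ strictly increases and $s^j_2$ strictly decreases. The projection of each present vertex is greater than or equal to that of some $s^j$. Since $V$ is an antichain, no present vertex has projection less than or equal to that of $v$.

For $v\in M$, let $\alpha$ be the last index with $s^\alpha_1<v_1$, and let $\beta$ be the first index with $s^\beta_2<v_2$. Then $\alpha<\beta$, and $v$ replaces exactly the $s^j$ with $\alpha<j<\beta$ in the staircase. For $v=a_3$, let $\alpha=0$ and $\beta=k$. In both cases we add the triangles
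\[vs^js^{j+1},\qquad\alpha\le j<\beta.\]
By induction, after each insertion of a point of $M$ we have a disk bounded by the staircase and $a_1a_2$. The last insertion gives a disk with boundary $a_1a_2a_3$. Each vertex leaves the staircase at most once, so a balanced search tree gives the time bound.

To prove (i), we use induction on the insertions. The claim holds for the initial edge, and inserting $v\not\le q$ does not change $\Delta_{\leq q}$. Suppose that $v\le q$. If no present vertex is below $q$, we obtain a point. Otherwise, since all present vertices have third coordinate at most $q_3$, the set $J=\{j\mid s^j\le q\}$ is a non-empty range of consecutive indices. If $j\in J$ and $j<\alpha$, then $s^\alpha_1<v_1\le q_1$ and $s^\alpha_2<s^j_2\le q_2$, so $\alpha\in J$. Symmetrically, if $j\in J$ and $j>\beta$, then $\beta\in J$. Thus $J\cap[\alpha,\beta]\ne\emptyset$. The insertion therefore attaches a cone over a non-empty path, which preserves contractibility.

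For (ii), it suffices to consider triangles. The triangle $vs^js^{j+1}$ has grade $(s^{j+1}_1,s^j_2,v_3)$. A vertex strictly below this in all coordinates was present before $v$. Hence some $s^i$ satisfies $s^i_1<s^{j+1}_1$ and $s^i_2<s^j_2$. These inequalities give $i\le j$ and $i>j$, a contradiction.

For (iii), call $s^\alpha$ and $s^\beta$ the left and right \emph{parents} of $v\in M$. The left parent lies in $M\cup\{a_2\}$. It has a smaller first coordinate than $v$ and no larger third coordinate. The right parent lies in $M\cup\{a_1\}$. It has a smaller second coordinate and no larger third coordinate, hence a larger first coordinate. Following left parents from $o$ gives $\pi$, and following right parents gives $\pi'$. The first coordinate is strictly monotone on each, in opposite directions, which gives the remaining claims.

For (iv), the link of $a_3$ is the final staircase. The link of $a_1$ consists of $a_2$, followed by the vertices inserted with $\beta=k$, in order. Along it, the third coordinate is non-decreasing and the second is non-increasing. The case of $a_2$ is symmetric.
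\end{proof}

\subsection{The Exact Sequence}
\begin{lemma}\label{Lem:Graph}
The graph $\Gamma$ is connected. For any $Q$-module $G$, a tuple $(h_u)_{u\in M}$ is a presection if and only if $h_u$ and $h_v$ have the same image in $G_{u\vee v}$ for every edge $uv$ of $\Gamma$.
\end{lemma}

\begin{proof}
For $q\in Q$, the vertices of $\Delta_{\le q}$ are the minima below $q$, and its edges belong to $\Gamma$ by convexity. By Proposition~\ref{Prop:Triangulation}\,(i), any two minima below $q$ are therefore joined by a path in $\Gamma$ whose edges have grades at most $q$. This proves the second claim and, since $Q$ is connected, the first.
\end{proof}

The next lemma is where freeness enters. It says that a single vector equation decides whether a $2$-cochain is a coboundary.

\begin{lemma}\label{Lem:Exact}
For every free $\N^3$-module $X$, the following sequence is exact:
\[0\to C^0(X)\xrightarrow{\delta}C^1(X)\xrightarrow{\delta}C^2(X)\xrightarrow{\langle\cdot,\Delta\rangle}\bar X.\]
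\end{lemma}

\begin{proof}
We may assume that $X$ has one generator, of grade $l\in\N^3$. Then $C^\bullet(X)$ is the relative cochain complex $C^\bullet(\Delta,A;\kbb)$, where $A=A_1\cup A_2\cup A_3$ and $A_i$ is the full subcomplex on the vertices with $v_i<l_i$. Every intersection of the $A_i$ has the form $\Delta_{\le q}$, so is empty or contractible. For $\{i,j,k\}=\{1,2,3\}$, we have $a_k\in A_i\cap A_j$. By the nerve theorem, $A$ is contractible or homotopy equivalent to a circle.

Since $\Delta$ is contractible, it follows that $H^0(\Delta,A)=H^1(\Delta,A)=0$ and $\dim H^2(\Delta,A)\le1$. Evaluation on $\Delta$ vanishes on coboundaries because $\partial\Delta\subseteq A$. If $H^2(\Delta,A)\ne0$, then some triangle lies outside $A$. Evaluation is then non-zero on $H^2(\Delta,A)$, hence injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Duality}]
Let $(c,x)\in\Sol$. By Lemma~\ref{Lem:Exact}, $x=\delta\xi$ for some $\xi\in C^1(X)$. Then $\delta(c-f\xi)=0$, so there is a unique $y\in C^0(Y)$ with
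\begin{equation}\label{Eq:Lift}
\delta y=c-f\xi.
\end{equation}
On each edge $e$ of $\Gamma$, we have $(\delta y)_e=-f\xi_e\in\im f_e$. By Lemma~\ref{Lem:Graph}, the classes $[y_v]\in H_v$ form a presection, which we call $\Psi(c,x)$. Any other choice of $\xi$ has the form $\xi+\delta\zeta$ with $\zeta\in C^0(X)$, and it replaces $y$ by $y-f\zeta$. So $\Psi$ is well defined and linear.

Given a presection, lift it to $y\in C^0(Y)$, and choose $\xi\in C^1(X)$ with $\delta y=-f\xi$ on $\Gamma$. Then $(\delta y+f\xi,\delta\xi)$ lies in $\Sol$ and maps to the presection. Hence $\Psi$ is surjective.

If $f\xi|_\Gamma=0$, then $(f\xi,\delta\xi)$ lies in $\Sol$ and gives $y=0$. Conversely, if $\Psi(c,x)=0$, then $y=f\zeta$ for some $\zeta\in C^0(X)$. The cochain $\xi'=\xi+\delta\zeta$ satisfies $(f\xi',\delta\xi')=(c,x)$, and so $f\xi'|_\Gamma=0$. This proves exactness at $\Sol$.

If $f\xi=0$ and $\delta\xi=0$, then $\xi=\delta\zeta$ for a unique $\zeta\in C^0(X)$, and $\delta f\zeta=0$ forces $f\zeta=0$. Conversely, every $\zeta$ with $f\zeta=0$ gives such a $\xi$. This proves exactness at the first two terms.

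Finally, evaluating \eqref{Eq:Lift} on $\pi$ gives $y_o=\langle c,\pi\rangle-f\langle\xi,\pi\rangle$. We also have $\langle x,D\rangle=\langle\xi,\pi\rangle-\langle\xi,\pi'\rangle$. By Proposition~\ref{Prop:Triangulation}\,(iii),
\[P\langle\xi,\pi'\rangle=0\qquad\text{and}\qquad(1-P)\langle\xi,\pi\rangle\in X_o.\]
Therefore $\eta(c,x)=y_o+f(1-P)\langle\xi,\pi\rangle\in y_o+\im f_o$.
\end{proof}

\section{Computing Limits in Three Parameters}\label{Sec:Algorithm}
In this section, we prove Theorem~\ref{Thm:Limit} and Corollary~\ref{Cor:Basis}. Let $\Phi$ be the graph whose nodes are the triangles of $\Delta$ and whose \emph{arcs} are the interior edges of $\Delta$ outside $\Gamma$. Each arc joins the two triangles containing it, so nodes have degree at most three. Let $e_0$ be the first edge of $\pi$.

\begin{lemma}\label{Lem:Forest}
The graph $\Phi-e_0$ is a forest.
\end{lemma}

\begin{proof}
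By Lemma~\ref{Lem:Graph}, $\Gamma\cup e_0\cup\partial\Delta$ is connected and contains every vertex. A cycle in $\Phi-e_0$ would give a simple closed curve that avoids this graph and has vertices on both sides.
\end{proof}

Eliminating variables along this forest, one triangle at a time, costs $O(nr^\omega)$. To do better, we first show that a basis element changes between active and inactive only $O(m)$ times in all of $\Phi$. We then cut $\Phi$ into pieces with $O(r)$ changes each.

\subsection{Weights}
Let $\B=\B_X\sqcup\B_Y$. For each $i\in\{1,2,3\}$, sort $\B$ by the $i^{\mathrm{th}}$ coordinate of the grade, and let $\nu_i(b)\in\{1,\dots,|\B|\}$ be the position of $b$. For a simplex $\sigma$, define $\hat\sigma\in\{0,\dots,2r\}^3$ by
\[\hat\sigma_i=|\{b\in\B\mid\gr(b)_i\le\gr(\sigma)_i\}|.\]
Then $b$ is active at $\sigma$ if and only if $\nu(b)\le\hat\sigma$. The \emph{weight} of an arc $e$ joining $t$ and $t'$ is
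\[w(e)=\|\hat t-\hat e\|_1+\|\hat t'-\hat e\|_1.\]
The weight of a subgraph is the total weight of its arcs.

\begin{lemma}\label{Lem:Weight}
We have $w(\Phi)=O(mr)$. If $Q$ is an upset, then $w(\Phi)=O(r)$.
\end{lemma}

\begin{proof}
Fix $b\in\B$ and an axis $i$. For the first claim, it suffices to show that there are $O(m)$ pairs $e\subset t$ of an edge and a triangle with
\[\gr(e)_i<\gr(b)_i\le\gr(t)_i.\]
Let $S$ be the set of endpoints of the edges in these pairs. Suppose that $u,v\in S$, and that $u$ is strictly smaller than $v$ in both coordinates other than the $i^{\mathrm{th}}$. Take a pair $e\subset t$ with $v\in e$. Since $u_i<\gr(b)_i$, we get $u\ll\gr(t)$, contradicting Proposition~\ref{Prop:Triangulation}\,(ii).

Now forget the $i^{\mathrm{th}}$ coordinate. As $V$ is an antichain, $S$ injects into an $(m+2)\times(m+2)$ grid, and we have shown that it has at most one point on each diagonal. So $|S|\le2m+3$. By planarity, $S$ spans at most $3|S|$ edges, and each edge lies in at most two triangles.

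If $Q$ is an upset, then every arc has the form $a_iv$. By Proposition~\ref{Prop:Triangulation}\,(iv), the grades of the successive edges and triangles around $a_i$ are monotone in each coordinate. Their contributions to $w(\Phi)$ therefore telescope to $O(r)$.
\end{proof}

\subsection{Intersecting a Subspace with Many Local Subspaces}
The graph $\Phi$ may have $\Theta(n)$ components, so we cannot spend time $r^\omega$ on each. The next lemma lets us process them together.

\begin{definition}
An element $b\in\B$ is \emph{$w$-near} a simplex $\sigma$ if $|\nu_i(b)-\hat\sigma_i|\le w$ for some $i$. A subspace $L\subseteq\bar X$ is \emph{$w$-local at $\sigma$} if
\[L=L'\oplus\operatorname{span}\{a\in\B_X\mid a\text{ is active at $\sigma$ and not $w$-near $\sigma$}\},\]
where $L'$ is contained in the span of the $w$-near elements. We specify $L$ by $\sigma$, $w$, and a basis of $L'$.
\end{definition}

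There are $O(w+1)$ elements $w$-near $\sigma$, and they can be read off from the sorted lists. Note that $X_\sigma$ is $0$-local at $\sigma$.

\begin{lemma}\label{Lem:Batch}
Suppose we are given a subspace $K\subseteq\bar X$ and subspaces $L_1,\dots,L_s$, where $L_j$ is $w_j$-local at $\sigma_j$. We can compute every $\dim(K\cap L_j)$, and a basis of $\sum_j(K\cap L_j)$, in time
\[O\Big(r^\omega+s\log r+\sum_j(w_j+1)^\omega\Big).\]
\end{lemma}

\begin{proof}
Let $R$ be the least power of two exceeding $2r$, and consider the dyadic subcubes of $\{0,\dots,R-1\}^3$. Assign $j$ to the smallest such cube that contains $\hat\sigma_j$ and has side at least $\min(w_j,R)$. Form the tree consisting of these cubes and their ancestors.

By Proposition~\ref{Prop:Triangulation}\,(ii), no two simplices satisfy $\hat\sigma\ll\hat\tau$. So among the cubes of side $h$, the tree contains at most one on each line of direction $(1,1,1)$, and hence at most $3(R/h)^2$ in all.

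For a cube $B=B_1\times B_2\times B_3$ of side $h$, let $J_B$ be the set of $a\in\B_X$ such that $\nu_i(a)$ is within distance $h$ of $B_i$ for some $i$. Then $|J_B|\le9h$. For $a\notin J_B$, the inequality $\nu(a)\le p$ holds for all $p\in B$ or for none. Let $E_B^-$ be the span of the $a\notin J_B$ for which it holds, and let $E_B^+=E_B^-\oplus\kbb^{J_B}$. If $B'$ is a child of $B$ and $j$ is assigned to $B$, then
\[E_B^-\subseteq E_{B'}^-\subseteq E_{B'}^+\subseteq E_B^+,\qquad E_B^-\subseteq L_j\subseteq E_B^+.\]
Let $\pr_B\colon E_B^+\to\kbb^{J_B}$ be the projection. Put $K_B=\pr_B(K\cap E_B^+)$ and $\kappa_B=\dim(K\cap E_B^-)$. For every subspace $L$ between $E_B^-$ and $E_B^+$, we have
\begin{equation}\label{Eq:Localize}
\pr_B(K\cap L)=K_B\cap\pr_BL,\qquad\dim(K\cap L)=\kappa_B+\dim(K_B\cap\pr_BL).
\end{equation}

At the root, $K_B=K$ and $\kappa_B=0$. For a child $B'$ of $B$, we have $J_{B'}\subseteq J_B$, and coordinate projection gives a surjection
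\[\rho\colon K_B\cap\pr_BE_{B'}^+\to K_{B'},\qquad\text{with}\quad\kappa_{B'}=\kappa_B+\dim\ker\rho.\]
We can thus compute all $K_B$ and $\kappa_B$ from the top down. Then \eqref{Eq:Localize} gives the required dimensions.

Let $\Sigma_B$ be the sum of the $K\cap L_j$ over all $j$ assigned to $B$ or its descendants. We compute $\pr_B\Sigma_B$ from the bottom up. The terms assigned to $B$ are given by \eqref{Eq:Localize}. For a child $B'$, the sum $\Sigma_{B'}$ has at least one term, so it contains $K\cap E_{B'}^-$. Therefore $\pr_B\Sigma_{B'}=\rho^{-1}(\pr_{B'}\Sigma_{B'})$. At the root we obtain the required sum.

Each index $j$ costs $O(\log r+(w_j+1)^\omega)$, and each cube of side $h$ costs a further $O(h^\omega)$. Since $\omega>2$, the sum of $(R/h)^2h^\omega$ over powers of two $h\le R$ is $O(r^\omega)$.
\end{proof}

\subsection{Solving the Dual System}
Let $S$ be a finite-dimensional vector space with a linear map $\phi\colon S\to\kbb^{O(r)}$. The \emph{summary} of $(S,\phi)$ consists of $\dim S$ and a basis of $\im\phi$. Each of the following operations can be performed on summaries in time $O(r^\omega)$:
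\begin{itemize}
\item taking the direct sum of two such pairs,
\item restricting $S$ to the preimage under $\phi$ of a given subspace,
\item composing $\phi$ with a given linear map.
\end{itemize}

\begin{proposition}\label{Prop:Summary}
Let $\ell$ be the number of arcs of $\Phi$ that are edges of $\pi\cup\pi'$. Given $\Delta$ and $\Gamma$, we can compute the summary of $(\Sol,\eta)$ in time
\[O\big(n\log n+(\ell+w(\Phi)/r)\,r^\omega\big).\]
\end{proposition}

\begin{proof}
Note that $\ell\geq 2$ and $n\log r=O(n\log n+r^\omega)$. We can therefore afford to compute all vectors $\hat\sigma$ by binary search, and all $\dim X_e$ by Lemma~\ref{Lem:Batch} with $K=\bar X$.

\subsubsection*{Cutting the Forest}
We designate certain arcs as \emph{ports}, in three rounds. First, take the $\ell$ arcs on $\pi\cup\pi'$, which include $e_0$. Second, root the remaining trees and process them from the leaves up. Make an arc a port if its weight, plus the weight of the subtree still attached below it, is at least $r$. This adds at most $w(\Phi)/r$ ports and leaves components of weight less than $3r$. Third, call a node of $\Phi-e_0$ a \emph{fork} if it has three branches and each contains a port from the first two rounds. Make all arcs at forks into ports. There are fewer forks than earlier ports, so the total number of ports is $O(\ell+w(\Phi)/r)$.

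A \emph{piece} is a component of $\Phi$ with the ports removed. It is a tree of weight less than $3r$, and it lies entirely inside or entirely outside $D$. A piece incident to three or more ports other than $e_0$ contains a fork, and so is a single node. Hence each piece has at most three incidences with such ports, and at most two with $e_0$. We call a piece \emph{open} if it is incident to a port, and \emph{closed} otherwise.

For a piece $F$, let $\Sol_F$ be the solution space of the equations $(\delta c)_t=fx_t$ for $t\in F$, with $c|_\Gamma=0$. The unknowns are $x_t\in X_t$ for each node, $c_e\in Y_e$ for each arc of $F$, and a separate copy of $c_e\in Y_e$ for each incidence with a port $e$. Let $\phi_F$ record these copies and the vector $x_F=\sum_{t\in F}x_t$. Then $\Sol$ is the subspace of $\bigoplus_F\Sol_F$ on which the two copies of each port variable agree and $\sum_Fx_F=0$.

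\subsubsection*{Compressing a Piece}
For $b\in\B$, let $F_b$ be the subforest of nodes and arcs of $F$ at which $b$ is active. Call $b$ \emph{mixed} if $\emptyset\ne F_b\ne F$. If $b$ is mixed, then each component of $F_b$ has a node adjacent to an arc of $F$ at which $b$ is inactive. Each such occurrence is counted in $w(F)$. So the forests $F_b$ with $b$ mixed have at most $w(F)$ components in total. Moreover, every mixed element is $w(F)$-near every node of $F$.

For $b\in\B_Y$, the $b$-coordinates of the equations prescribe the divergence of a scalar flow on $F_b$. On a forest, such a flow exists if and only if the prescribed values sum to zero on each component, and it is then unique. We may therefore eliminate the $c_e$ on the arcs of $F$, keeping one equation for each component of each $F_b$.

If $f_{ba}\ne0$, then $F_a\subseteq F_b$. So the remaining equations involve the $a$-coordinates of the $x_t$ only through their sums over the components of $F_a$. We take these sums as new unknowns, and call the result the \emph{compressed system}. The map $\phi_F$ factors through its solution space. In a forest, the number of nodes minus the number of components is the number of arcs. Hence the dimension of this solution space is
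\[\dim\Sol_F-\sum_{e\text{ an arc of }F}\dim X_e.\]

To write down the compressed system, first contract the arcs of weight zero. This takes time $O(|F|)$, preserves the components of every $F_b$, and leaves at most $w(F)+1$ nodes. The components of a given $F_b$ can then be found in time $O(w(F)+1)$.

\subsubsection*{Open Pieces}
The compressed system has $O(r)$ equations and unknowns. We thus obtain the summary of $(\Sol_F,\phi_F)$ in time $O(|F|+r^\omega)$. There are at most twice as many open pieces as ports.

\subsubsection*{Closed Pieces}
Let $F$ be closed and $b\in\B_Y$. If $F_b=F$, then the one equation belonging to $b$ says that the $b$-coordinate of $fx_F$ is zero. If $b$ is mixed, then its equations sum to this same condition. If $F_b=\emptyset$, then the condition holds automatically. The compressed system is therefore equivalent to the equations of the mixed $b$, together with
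\[x_F\in K,\qquad\text{where }K=\ker(f\colon\bar X\to\bar Y).\]

The equations of the mixed $b$ involve only unknowns belonging to mixed $a$, because $F_a=F$ and $f_{ba}\neq0$ imply $F_b=F$. They form a system of order at most $w(F)$. Inspecting only the $w(F)$-near elements, we write it down and solve it in time $O(|F|+(w(F)+1)^\omega)$. Let $T_F$ be its solution space, and let $\psi_F\colon T_F\to\bar X$ be the map that sums over components. The subspace
\[L_F=\im\psi_F\oplus\operatorname{span}\{a\in\B_X\mid F_a=F\}\]
is $w(F)$-local at any node of $F$. We have $\im\phi_F=K\cap L_F$, and the solution space of the compressed system has dimension $\dim(K\cap L_F)+\dim\ker\psi_F$.

Now apply Lemma~\ref{Lem:Batch} once to the closed pieces inside $D$ and once to those outside. For each of the two families, we obtain the summary of $\bigoplus_F\Sol_F$ with respect to $\sum_Fx_F$. The cost is within our bound, because $w(F)<3r$ gives
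\[\sum_F(w(F)+1)^\omega=O(n+w(\Phi)r^{\omega-1}).\]

\subsubsection*{Assembly}
We keep track of four vectors:
\[\langle x,\Delta\rangle,\qquad\langle x,D\rangle,\qquad\langle c,\pi\rangle,\qquad\text{the difference of the two copies of }c_{e_0}.\]
In $\langle c,\pi\rangle$, we use a fixed one of the two copies of each port variable. Each of the four vectors is a sum over the pieces of linear functions of $\phi_F$.

The open pieces and the ports other than $e_0$ form a forest. We merge the pieces from the leaves up, equating the two copies of a port variable at each merge. We retain only the four partial sums and the at most three unmatched port variables. Next, we merge the resulting trees and the two families of closed pieces, one at a time, by adding their partial sums. Finally, we require the first and fourth vectors to vanish, and compose with the formula for $\eta$. This takes $O(\ell+w(\Phi)/r)$ operations on summaries.
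\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Limit}]
Suppose first that $H=\coker f$. Construct $\Delta$. To find $\Gamma$, we must decide which of $O(n)$ points lie below a maximum of $Q$. A plane sweep does this in time $O(n\log n)$, as in \cite[Section 6.2]{DL}.

We have $\ell\le2m$ by Proposition~\ref{Prop:Triangulation}\,(iii), and $w(\Phi)=O(mr)$ by Lemma~\ref{Lem:Weight}. So Proposition~\ref{Prop:Summary} gives $\dim\Sol$ and $\eta(\Sol)$ in time $O(n\log n+mr^\omega)$. By Theorem~\ref{Thm:Duality}, the image of $\eta(\Sol)$ in $H_o$ is the image of the cone map, and
\[\dim\lim H|_Q=\dim\Sol-\sum_{e\notin\Gamma}\dim X_e-\sum_{e\in\Gamma}\dim\ker f_e+\sum_{v\in M}\dim\ker f_v.\]
Since $\ker f_\sigma=K\cap X_\sigma$, Lemma~\ref{Lem:Batch} computes all remaining terms in time $O(n\log n+r^\omega)$. This proves (i).

If $I_Q=I_{\Up{Q}}$, then $H$ has the same presections over $Q$ and over $\Up{Q}$. We run the algorithm on $\Up{Q}$, for which $\Gamma$ consists of all edges with both ends in $M$. Now $\ell=2$ and $w(\Phi)=O(r)$, which proves (ii).

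For a general complex, let $W\subseteq\coker f_o$ be the cone image just computed. By Remark~\ref{Rem:Homology}, the cone image for the homology is the kernel of $g|_W$, and the dimension of the limit drops by $\rank(g|_W)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Basis}]
Compute $\lambda$ by Theorem~\ref{Thm:Limit}, and assume $\lambda>0$. Then run the assembly step with every arc as a port and every triangle as its own piece, imposing $g\eta=0$ at the end. This describes $\Sol'=\Sol\cap\ker(g\eta)$ by a tree of $O(n)$ operations on explicit spaces of dimension $O(r)$. Retrace the operations. Whenever a space was replaced by its image under a map, apply a fixed linear section of that map and add an arbitrary element of its kernel. This gives a linear surjection $\kbb^{O(nr)}\to\Sol'$, which can be applied to $r$ vectors in time $O(nr^\omega)$.

The map $\Psi$ can be applied to $r$ vectors in the same time. Indeed, each coordinate of $\xi$ is found in time $O(n)$ by routing a flow along a spanning forest of the active part of the dual graph of $\Delta$. The vectors $f\xi_e$ are found by one matrix multiplication per edge. Then $y$ is found by summing \eqref{Eq:Lift} along a spanning tree of $\Delta$ rooted at $a_1$.

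Apply the composite surjection to $\lambda+2$ random vectors. Draw their entries uniformly from $\kbb$ if it is finite, and from a subset of size $4\lambda$ otherwise. The images span $\lim H|_Q$ with probability at least $3/4$. In the first case this follows from a union bound over hyperplanes, and in the second from the Schwartz--Zippel lemma. Finally, Cheung, Kwok, and Lau \cite{CKL} find, with high probability, a column basis of a matrix of rank $\lambda$ with $N$ non-zero entries in time $\tilde O(N+\lambda^\omega)$. Here $N=O(nr\lambda)$.
\end{proof}

\section{Proofs of Results on Generalized Rank Computation}\label{Sec:Grank}
We reduce colimits to limits by a standard Koszul construction; see \cite{BLL} for dualities of this kind.

\begin{lemma}\label{Lem:Dual}
Given an $(\N^d,r)$-complex with homology $H$, we can construct in time $O(r^2)$ an $(\N^d,O(r))$-complex with homology $H'$, such that $H'_{p^*}\cong(H_p)^*$ naturally in $p\le\mathbf N$. The isomorphism is induced by a coordinate projection.
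\end{lemma}

\begin{proof}
Dualize the complex pointwise and reindex by $p\mapsto p^*$. A free summand generated at $l$ becomes the interval module supported on $\Dn{l^*}$. This module has a free Koszul resolution with one generator $e_S$ for each $S\subseteq\{1,\dots,d\}$. The grade of $e_S$ has $i^{\mathrm{th}}$ coordinate $l^*_i+1$ for $i\in S$, and $0$ otherwise.

A non-zero entry of a transposed differential is a multiple of the quotient map from the module on $\Dn{l^*}$ to the module on $\Dn{k^*}$, where $k^*\le l^*$. The quotient map lifts to the resolutions by $e_S\mapsto e_S$, and these lifts respect composition. We thus obtain a double complex of free modules. The augmentation from its total complex to the dualized complex is a quasi-isomorphism. Keep the three terms of the total complex centered at the degree of $Y^*$.
\end{proof}

Consequently, $\lim H'|_{Q^*}\cong(\colim H|_Q)^*$. Choose a minimum $o$ and a maximum $z$ of $Q$ with $o\le z$. Let $W\subseteq H_o$ and $W'\subseteq H'_{z^*}\cong(H_z)^*$ be the images of the two cone maps. Then $W'$ consists of the functionals on $H_z$ that factor through the colimit. Hence
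\begin{equation}\label{Eq:Pairing}
\grank(H|_Q)=\rank\big(W'\times W\to\kbb,\ (\varphi,h)\mapsto\varphi(H_{oz}h)\big).
\end{equation}
Given cycles representing bases of $W$ and $W'$, we compute this rank in time $O(r^\omega)$.

\begin{proof}[Proof of Theorem~\ref{Thm:Grank}]
Apply Theorem~\ref{Thm:Limit} to $(H,Q,o)$ and to $(H',Q^*,z^*)$, and use \eqref{Eq:Pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:All_d}]
Using a range tree on the maxima \cite[Chapter 5]{BCKO}, we find all pairs $u,v\in M$ with $u\vee v\in Q$ in time $O(n^2\log^dn)=O(n^\omega)$. By \cite[Proposition 3.25]{DL}, we obtain matrices for all of the maps $H_u\to H_{u\vee v}$ in time $O(n^2r^\omega)$.

For $A,B\subseteq M$ of size at most $s$, let $R(A,B)$ be the span of the presection equations of the pairs in $A\times B$. These equations involve at most $2sr$ unknowns, so $\dim R(A,B)\le2sr$. Halve both $A$ and $B$, compute bases for the four resulting spaces recursively, and row reduce their union. The cost satisfies
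\[T(s)=4T(s/2)+O((sr)^\omega),\]
so $T(n)=O((nr)^\omega)$. The common kernel of $R(M,M)$ is the space of presections. The generalized rank then follows from Lemma~\ref{Lem:Dual} and \eqref{Eq:Pairing}.
\end{proof}

\section{Proofs of the Hardness Results}\label{Sec:Hardness}
We construct intervals and grades in $\Z^d$; a translation moves them into $\N^d$.

Let $\mathcal G$ be a finite connected graph with at least one edge, whose vertices are points of $\Z^d$. Call $\mathcal G$ \emph{separated} if, for each edge $uv$, the points $u$ and $v$ are incomparable and are the only vertices below $u\vee v$. We identify the edge with the point $u\vee v$. Let $Q_{\mathcal G}$ be the set of points lying above some vertex and below some edge. This is a finite interval, whose minima are the vertices and whose maxima are the edges. Its presection equations are exactly the equations of the edges.

\begin{lemma}\label{Lem:Affine}
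Let $\theta$ be an epimorphism from a $Q_{\mathcal G}$-module $G$ to the constant module $\kbb$. Suppose that for each edge $e$, $\ker\theta_e$ maps to zero in $\colim G$. Then $\grank(G)=1$ if $G$ has a presection on which $\theta=1$, and $\grank(G)=0$ otherwise.
\end{lemma}

\begin{proof}
The sequence $\colim\ker\theta\to\colim G\to\kbb\to0$ is exact. Its first map is zero, because a colimit over a finite poset is generated by the spaces at the maxima. So $\theta$ identifies $\colim G$ with $\kbb$.
\end{proof}

\subsection{Modules Given by Structure Maps}
\begin{proof}[Proof of Theorem~\ref{Thm:Dense}]
Place the vertices of the $m\times m$ grid graph $\mathcal G$ at the points
\[u_{ij}=(2i-j,\ 2j-i,\ -i-j),\qquad1\le i,j\le m.\]
They form an antichain, since their coordinates sum to zero. The inequality $u_{i+\alpha,j+\beta}\le u_{ij}\vee u_{i+1,j}$ reads
\[2\alpha-\beta\le2,\qquad2\beta\le\alpha,\qquad\alpha+\beta\ge0.\]
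Its only integer solutions are $(0,0)$ and $(1,0)$. By symmetry, $\mathcal G$ is separated. The interval $Q=Q_{\mathcal G}$ has $O(m^2)$ elements and relations, and grid size $O(m)$.

Split $A$ into $r\times r$ blocks $A_{ij}$, and split $b$ into blocks $b_i$. At $u_{ij}$, place the space of triples $(\theta,x,s)\in\kbb\oplus\kbb^r\oplus\kbb^r$, subject to $s=0$ if $j=1$, and to $s+A_{im}x=\theta b_i$ if $j=m$. At each edge, place $\kbb\oplus\kbb^r$. Both ends of a \emph{vertical} edge $u_{ij}u_{i+1,j}$ map to it by $(\theta,x)$. For a \emph{horizontal} edge $u_{ij}u_{i,j+1}$, the first end maps by $(\theta,s+A_{ij}x)$ and the second by $(\theta,s)$. Define $G$ by pulling this diagram back along the map sending $q\in Q$ to the set of vertices below it.

In a presection, $\theta$ is constant, $x=x_j$ depends only on $j$, and $s$ holds the partial sums of $\sum_jA_{ij}x_j$. So presections correspond to solutions of $Ax=\theta b$.

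It remains to check the hypothesis of Lemma~\ref{Lem:Affine}. At a vertex with $1<j<m$, the vector $(0,0,s)$ vanishes on a vertical edge, and $(0,x,0)$ vanishes on a horizontal edge. So $\ker\theta$ at such a vertex maps to zero in the colimit. Each horizontal edge receives a surjection from such a vertex, since $m\ge3$. The same therefore holds at all horizontal edges, hence at all vertices, and hence, by surjectivity, at all vertical edges.
\end{proof}

\subsection{Rank Formulas}
\begin{proof}[Proof of Theorem~\ref{Thm:Formula}]
We use an interval that spirals $n$ times around the diagonal. Let $J=3n+1$. For $1\le j\le J$, let $u_j\in\Z^3$ have the entry $j$ in the coordinate congruent to $j$ modulo $3$, and $-j$ in the other two. Up to a cyclic shift,
\[z_j=u_j\vee u_{j+1}=(j,\,j+1,\,-j).\]
Checking the three residues of $k$ shows that $u_k\le z_j$ only for $k\in\{j,j+1\}$. So the path $\mathcal G=u_1\cdots u_J$ is separated, and $Q=Q_{\mathcal G}$ has $6n+1$ extrema.

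For $A,B\in\kbb^{r\times r}$, define a presentation as follows. The generators are the standard bases of three copies $E_1,E_2,E_3$ of $\kbb^r\oplus\kbb^r$. The generators of $E_i$ have grade $1$ in coordinate $i$ and $-J$ elsewhere, except that those of the second summand of $E_1$ have first coordinate $2$. Let $T_1\colon E_1\to E_2$ and $T_2\colon E_2\to E_3$ be identities, and define
\[T_3\colon E_3\to E_1,\qquad T_3(x,y)=(x,\,A(x+y)-x).\]
For each generator $b$ of $E_i$, add the relation $b=T_ib$, graded by the join of $\gr(b)$ and all grades in the target of $T_i$. At grade $u_J$, add $r$ relations spanning $\{(x,Bx-x)\}\subseteq E_1$. There are $6r$ generators and $7r$ relations, and the matrix is affine in $(A,B)$. Let $H$ be its cokernel.

Every map $H_{u_{j+1}}\to H_{z_j}$ is an isomorphism, so transport along the path gives maps $H_{z_j}\to H_{u_J}$. A point $q\in Q$ below two maxima satisfies $u_j\le q\le z_{j-1}\wedge z_j$ for some $j$, and the same basis elements are active at $q$ as at $u_j$. Hence these maps define a cocone, which identifies $\colim H|_Q$ with $H_{u_J}$. Also, $\lim H|_Q\cong H_{u_1}=\kbb^r\oplus0$. Transport sends $(x,0)$ to the class of $(x,A^nx-x)$, so
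\[\grank(H|_Q)=\rank(A^n-B).\]

The polynomial $\chi=\det(A^n-B)$ has degree $nr$. It is irreducible, because the determinant is irreducible and $(A,B)\mapsto(A,A^n-B)$ is a polynomial automorphism. Restrict each $\Lambda_i$ to our family, and let $\mu_i$ be a minor of largest order that is not identically zero, allowing the empty minor $1$. All the ranks are constant on the dense open set where $\prod_i\mu_i\ne0$. So the generalized rank is constant there, and it must equal $r$. Thus $\prod_i\mu_i$ vanishes wherever $\chi$ does. By the Nullstellensatz, $\chi$ divides some $\mu_i$, and this minor has order at least $nr$.
\end{proof}

\subsection{Sparse Linear Systems}
\begin{proof}[Proof of Theorem~\ref{Thm:Sparse}\,(i)]
It suffices to treat $d=4$. Since $\kbb$ has fixed prime order, auxiliary variables convert the system into $O(n)$ equations of the forms $y+y'=y''$ and $y=1$. (The equation $y+y=y$ expresses $y=0$.)

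We build a bipartite graph $\mathcal G$. Each variable gives three left vertices, of types $1$, $2$, and $3$. There are four types of right vertex:
\begin{itemize}
\item A \emph{copy} vertex for each variable, joined to its three left vertices.
\item A \emph{sum} vertex for each equation $y+y'=y''$, joined to the vertices of $y,y',y''$ of types $1,2,3$, respectively.
\item A \emph{unit} vertex for each equation $y=1$, joined to the three vertices of $y$.
\item A single \emph{ground} vertex, joined to all left vertices.
\end{itemize}
Number each side from $1$, so that each type occupies a consecutive range. For $L$ larger than all of these numbers, place the left and right vertices at
\[u_i=(i,L-i,0,0),\qquad v_j=(0,0,j,L-j).\]
Then $\mathcal G$ is connected and separated, and has $O(n)$ edges.

To each type we attach a vector space with a functional $\theta$. A left type gets $\kbb^2$, with coordinates $(\theta,y)$. The ground type gets $\kbb$, with coordinate $\theta$. The copy, sum, and unit types get the subspaces of $\{(\theta,y_1,y_2,y_3)\}=\kbb^4$ defined by
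\[y_1=y_2=y_3,\qquad y_1+y_2=y_3,\qquad y_1=\theta,\]
respectively. For each type that occurs, take a basis of its space as generators, graded by the meet of the vertices of that type.

For each left type $k$ and each right type, add relations at the join of the two grades. For the ground type, these identify $(\theta,y)$ with $\theta$. For the other types, they identify $(\theta,y_1,y_2,y_3)$ with $(\theta,y_k)$. There are at most $15$ generators and $3(2+2+3+3)=30$ relations. Let $H$ be the module they present.

Because types occupy consecutive ranges, the generators active at a vertex are exactly those of its type. The generators active at an edge are exactly those of the types of its two ends. Hence the presections of $H$ over $Q_{\mathcal G}$ with $\theta=1$ correspond to the solutions of the system.

The relations respect $\theta$, so $\theta$ defines an epimorphism to the constant module on $Q_{\mathcal G}$. Each edge space receives a surjection from its left end. At a left vertex, $\ker\theta$ maps to zero on the edge to the ground vertex. Lemma~\ref{Lem:Affine} now gives the result.
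\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sparse}\,(ii)]
By Lemma~\ref{Lem:Dual} and \eqref{Eq:Pairing}, it suffices to compute the image of $\lim H|_Q\to H_o$. The grades of the complex cut $\N^d$ into $O(1)$ boxes, on each of which the complex is constant. Let $\mathcal C\subseteq(\N\cup\{\infty\})^d$ be the set of their upper corners. A tuple $(h_u)$ is a presection if and only if, for every maximum $z$ and every $p\in\mathcal C$, the vectors $h_u$ with $u\le z\wedge p$ all have the same image in $H_p$. Necessity follows from convexity. For sufficiency, given $u\vee v\in Q$, take $z\geq u\vee v$ and let $p$ be the corner of the box containing $u\vee v$.

A range tree on $M$ provides $\tilde O(n)$ canonical subsets of total size $\tilde O(n)$, and expresses each set $\{u\in M\mid u\le z\wedge p\}$ as a union of $O(\log^dn)$ non-empty canonical subsets \cite[Chapter 5]{BCKO}. Choose a representative of each canonical subset. For each $p$, and each canonical subset used for some $z\wedge p$, equate the images in $H_p$ of its members with that of its representative. For each pair $(z,p)$, equate the images in $H_p$ of the representatives used for $z\wedge p$.

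This system defines the presections and has $\tilde O(n)$ non-zero coefficients. For each of the $O(1)$ vectors $h\in H_o$, we test whether it remains solvable after adding the equation $h_o=h$.
\end{proof}

\section{Questions for Future Work}\label{Sec:Future}
The main remaining question is whether the generalized rank over every finite interval in $\N^3$ can be computed in time $\tilde O(n+r^\omega)$. By the proof of Theorem~\ref{Thm:Formula}, such an algorithm would in particular compute $\rank(A^n-B)$ in this time. This suggests looking for a version of repeated squaring that works along an arbitrary dual forest. It would also be useful to derandomize Corollary~\ref{Cor:Basis}, and to share work among the many intervals queried in a featurization such as \cite{GRIL}. For $d\ge4$, Theorem~\ref{Thm:Sparse} concerns arbitrary intervals, and we do not know the best dependence on $n$ and $r$ for saturated ones.

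\end{document}
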